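\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}

\title{Contiguity Relations of Any Length in the Finite Askey Scheme:\\ Classification and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify contiguity relations with any number of terms between two finite families in the ($q$-)Askey scheme. The families may be of different types, and the Bannai--Ito polynomials are included. Suppose that together they occupy $L$ consecutive lattice points, of which they share at least four. We show that every relation with at most $L-2$ terms factors into elementary steps. If $q=1$ or $q$ is not a root of unity, the steps are two-term relations (doubles) between members of the scheme. The bound $L-2$ is optimal for every position of the two supports. Earlier classifications covered two and three terms, for families of the same type.
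\end{abstract}

\section{Introduction}

The dual Hahn polynomials in the variable $\lambda(x)=x(x+\gamma+\delta+1)$ obey
\begin{gather*}
\frac{\lambda(x)}{N(\gamma+1)}R_n(\lambda(x-1);\gamma+1,\delta+1,N-1)
=R_n(\lambda(x);\gamma,\delta,N)-R_{n+1}(\lambda(x);\gamma,\delta,N).
\end{gather*}
Here one family is expanded in another, with a fixed number of terms and with coefficients free of~$x$. Such identities are called contiguity relations. Those with two terms are the \emph{doubles} of Oste and Van der Jeugt~\cite{OV}, who used them to build two-diagonal matrices with explicit spectra (see~\cite{SSH} for a recent physical application). Their main theorem says that there are exactly three dual Hahn doubles. They also list four doubles each for the Hahn and the Racah polynomials.

Composing doubles produces relations with more terms. Does every contiguity relation arise like this? In general it does not. On the points $0,1,\dots,N$, each Hahn family with $\alpha,\beta>-1$ satisfies an $N$-term relation with a suitable Krawtchouk family, although no chain of doubles joins the two. We shall prove that such accidents cannot occur with $N-1$ terms or fewer.

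More generally, take any two finite families of the ($q$-)Askey scheme, with complex parameters, and match their arguments by an integer shift $\hat x=x+\xi$. Suppose that they occupy $L$ points together and share at least four. Consider a relation with at most $L-2$ terms, whose prefactor does not vanish at the shared points. Theorem~\ref{main} shows that the two lattices then agree up to an affine map, and that the relation factors into steps of two kinds: removing or adding an end point of the support, and shifting one parameter by one unit. If $q=1$ or $q$ is not a root of unity, all intermediate families can be taken in the scheme, so the relation is a product of doubles. The condition on the prefactor is not needed if the lattices are already known to agree.

The closest earlier work is by Cramp\'e, Morey, Vinet and Zaimi~\cite{CMVZ}. They classified the relations with two or three terms for all the finite families. They found that the three-term relations come from two-term ones, and that the Bannai--Ito polynomials have no two-term relation. They compare two families of the same type, and they assume that the lattices are affinely related, that $|\xi|\le1$ and, except for some families, that $|\hat N-N|\le 2$. In a different language, Tanaka~\cite{Tanaka} had classified the relations which only remove end points. That a rational change of a weight splits into Christoffel and Geronimus transforms is classical~\cite{Zhedanov}. What has to be shown here is that the transforms are parameter shifts.

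Both \cite{OV} and~\cite{CMVZ} solve equations between recurrence coefficients, and these equations grow quickly with the number of terms. We work with the weights instead. We use the Pearson equation on a nonuniform lattice~\cite{NSU}, Magnus's description of such a lattice by a conic~\cite{Magnus}, and Terwilliger's parameter arrays~\cite{T01,T05}.

Section~\ref{sec:example} illustrates the approach with the dual Hahn polynomials. Section~\ref{sec:relations} turns a contiguity relation into an identity between weights, and Section~\ref{sec:curve} describes the families and the elementary steps. The classification is carried out in Section~\ref{sec:class}. In Section~\ref{sec:appl} we express it in the usual parameters. In Section~\ref{sec:sharp} we show that the bound is optimal, and we consider matchings of $x$ and $\hat x$ other than shifts. The formulas for parameter arrays are collected in Appendix~\ref{sec:app}.

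\section{Introductory example}\label{sec:example}

We first fix some notation. A \emph{finite family} $p$ consists of distinct nodes $\lambda_0,\dots,\lambda_N\in\C$, nonzero weights $w_x$, and polynomials $p_n$ of degree $n=0,\dots,N$, such that $\sum_x w_xp_n(\lambda_x)p_k(\lambda_x)$ vanishes precisely when $n\ne k$. Positivity is not required, and constant factors in $w$ and $p_n$ play no role. We put $\Pi(t)=\prod_x(t-\lambda_x)$ and call
\begin{gather*}
\rho_x=w_x\,\Pi'(\lambda_x)
\end{gather*}
the \emph{reduced weight}. A pair $(u,v)=(\lambda_{x-1},\lambda_x)$ is called an \emph{edge}.

For the dual Hahn polynomials, the weight in \cite[Section~9.6]{KLS} gives
\begin{gather*}
\rho_x=(-1)^x\frac{(\gamma+1)_x}{(\delta+1)_x}
\end{gather*}
up to a constant. The three doubles of~\cite{OV} lead to the parameters
\begin{gather*}
\text{I: }(\gamma+1,\delta+1,N-1),\qquad \text{II: }(\gamma,\delta,N-1),\qquad \text{III: }(\gamma+1,\delta-1,N).
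\end{gather*}
In cases I and II the first or the last node is removed, and $\rho$ is unchanged on the remaining nodes. In case III the nodes are kept, and $\rho_x$ is multiplied by $\lambda_x-\nu$ with $\nu=-(\gamma+1)\delta$.

The value of $\nu$ has a geometric meaning. The edges lie on a parabola, on which $v-u=2x+\gamma+\delta$, and
\begin{gather*}
\frac{\rho_x}{\rho_{x-1}}=-\frac{x+\gamma}{x+\delta}=\frac{\ell(u,v)}{\ell(v,u)},\qquad \ell(u,v)=v-u+\gamma-\delta .
\end{gather*}
The line $\ell=0$ meets the parabola in the single point $x=-\gamma$, whose first coordinate is $\nu$. So the three doubles correspond to the two ends of the support and to this one intersection point. We shall see that the same picture governs all families and relations of all lengths.

\section{Contiguity relations and reduced weights}\label{sec:relations}

Let $p$ and $\hat p$ be any two finite families. Let $I\subseteq\{0,\dots,N\}$ have $K+1$ elements, and let $x\mapsto\hat x$ be an injective map from $I$ to $\{0,\dots,\hat N\}$. For integers $r,s\ge0$, a \emph{contiguity relation of type $(r,s)$} is an identity
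\begin{gather}\label{rel}
d(x)\,\hat p_n(\hat\lambda_{\hat x})=\sum_{k=n-r}^{n+s}c_{n,k}\,p_k(\lambda_x),\qquad 0\le x\le N,\quad 0\le n\le\hat N .
\end{gather}
Here $d$ is a function on $I$, not identically zero. The left side is $0$ for $x\notin I$, and $p_k=0$ for $k<0$ or $k>N$. The \emph{length} of the relation is $r+s$, and a \emph{double} is a relation of length one.

By orthogonality, coefficients $c_{n,k}$ as in \eqref{rel} exist if and only if
\begin{gather}\label{band}
\sum_{x\in I}d(x)w_x\,\hat p_n(\hat\lambda_{\hat x})\,p_k(\lambda_x)=0\qquad\text{whenever } k>n+s \text{ or } n>k+r .
\end{gather}
This condition is symmetric in the two families. So \eqref{rel} always comes with a reverse relation of type $(s,r)$, with prefactor $\hat d=dw/\hat w$. For a double, these two form the pair of recurrence relations of~\cite{OV}.

The vanishing of the left side of \eqref{rel} outside $I$ makes it an identity between finite matrices, as in~\cite{OV}. For short relations on a common lattice it is automatic. Indeed, suppose that all nodes of both families lie among at most $2\hat N-r$ points, and that $d(x)\hat p_n(\lambda_x)$ has an expansion \eqref{rel} at every node of~$p$. Choose a polynomial $\hat d$ of degree at most $r$ such that the measure $dw-\hat d\hat w$ annihilates $\hat p_0,\dots,\hat p_r$. This measure also annihilates $t^j\hat p_n(t)$ for $j<n-r$, hence all polynomials of degree less than $2\hat N-r$. It is therefore zero, and $d$ vanishes at the nodes that are not shared.

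Let $\Pi_0(t)$ be the product of the $t-\lambda_x$ over the $N-K$ unmatched nodes of $p$, and define $\hat\Pi_0$ likewise. Put
\begin{gather*}
s'=s-(N-K),\qquad r'=r-(\hat N-K).
\end{gather*}
The first half of \eqref{band} says that $d\hat\lambda^n$, extended by zero, is a polynomial of degree at most $n+s$ on the nodes of~$p$. The second half says the same with the roles exchanged. Thus \eqref{rel} holds if and only if, on~$I$,
\begin{gather}\label{PnQn}
d\,\hat\lambda^n=\Pi_0(\lambda)P_n(\lambda),\qquad \hat d\,\lambda^n=\hat\Pi_0(\hat\lambda)Q_n(\hat\lambda),\qquad \deg P_n\le n+s',\quad \deg Q_n\le n+r',
\end{gather}
for suitable polynomials $P_n$, $Q_n$. The case $n=0$ shows that $r',s'\ge0$. We may take \eqref{PnQn} for all $n\ge0$, since for $n\ge K$ the polynomials exist by interpolation.

\begin{Proposition}\label{weights}
Suppose that $\hat\lambda_{\hat x}=\lambda_x$ on $I$. Then a nonzero $d$ gives a relation of type $(r,s)$ if and only if $d=\Pi_0(\lambda)P_0(\lambda)$ and
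\begin{gather}\label{rho}
P_0(\lambda_x)\rho_x=Q_0(\lambda_x)\hat\rho_{\hat x},\qquad x\in I,
\end{gather}
for polynomials with $\deg P_0\le s'$ and $\deg Q_0\le r'$.
\end{Proposition}

\begin{proof}
Now \eqref{PnQn} for $n=0$ implies it for all $n$. Write $\Pi=\Pi_0\Pi_I$, so that $\hat\Pi=\hat\Pi_0\Pi_I$. Multiplying $dw=\hat d\hat w$ by $\Pi_I'(\lambda_x)$ gives \eqref{rho}, and the argument can be reversed.
\end{proof}

The agreement of the nodes does not have to be assumed.

\begin{Proposition}\label{affine}
Suppose that \eqref{rel} holds, that $d$ has no zero on $I$, and that $r+s\le N+\hat N-K-2$. Then $\hat\lambda_{\hat x}$ is a nonconstant affine function of $\lambda_x$ on $I$.
\end{Proposition}

\begin{proof}
The inequality reads $r'+s'\le K-2$. By symmetry assume $s'\le r'$, so that $2s'+2\le K$. The rational function $f=P_1/P_0$ satisfies $f(\lambda_x)=\hat\lambda_{\hat x}$ on $I$, so it is not constant. Write $f=A/B$ in lowest terms and put $e=\max(\deg B,\deg A-1)$. We must show that $e=0$.

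Assume $e\ge1$, and suppose that $P_n=P_0f^n$ for some $n\ge1$. Then $B^n$ divides $P_0$ and $A^n$ divides $P_n$, whence $ne\le s'$. The polynomial $BP_{n+1}-AP_n$ vanishes at $K+1$ nodes, and its degree is at most
\begin{gather*}
s'+n+e+1\le s'+ne+2\le K .
\end{gather*}
So it is zero, and $P_{n+1}=P_0f^{n+1}$. By induction $ne\le s'$ for all $n$, which is absurd.
\end{proof}

\section{The finite Askey scheme and elementary steps}\label{sec:curve}

By the \emph{scheme} we mean the families attached to Leonard systems over $\C$ with $N\ge3$ \cite{Leonard,T01,T05}. These are the $q$-Racah, $q$-Hahn, dual $q$-Hahn, four kinds of $q$-Krawtchouk, Racah, Hahn, dual Hahn, Krawtchouk and Bannai--Ito polynomials, with all admissible parameters. The scheme is closed under affine changes of the variable and under reversing the order of the nodes. The nodes have one of the forms
\begin{gather}\label{nodes}
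\lambda_x=\begin{cases}\eta+\mu q^x+hq^{N-x}, & q\neq\pm1,\\
\eta+\mu x+hx(N-x), & q=1,\\
\eta+(-1)^x\bigl(\mu+h(x-N/2)\bigr), & q=-1.\end{cases}
\end{gather}
With $\chi=q+q^{-1}+2$, they satisfy $\lambda_{x+1}-\lambda_{x-2}=(\chi-1)(\lambda_x-\lambda_{x-1})$, and all edges lie on a conic
\begin{gather*}
C\colon\quad F(u,v)=(u+v)^2-\chi uv-f_1(u+v)-f_0=0 .
\end{gather*}
The roots of $F(\lambda_x,t)$ are $\lambda_{x\pm1}$. Any four consecutive nodes therefore determine $\chi$ and $F$. If $q=-1$, then $C$ consists of two distinct parallel lines $u+v=2\eta\pm h$, which we call $C_0$ and $C_1$, and the edges lie on them alternately.

We compute in the ring $\cO=\C[u,v]/(F)$. Write $g^\sigma(u,v)=g(v,u)$, and call $g\in\cO$ \emph{symmetric} if $g^\sigma=g$. The ring $\cO$ is free over $\C[u]$ with basis $1,v$. In particular, nonzero polynomials in $u$ alone, or in $v$ alone, are not zero divisors. If $q\ne-1$, then $\cO$ is also free over $\C[u+v]$ with basis $1,u-v$. If $q=-1$, an element of $\cO$ is a pair of polynomials in $u-v$, one on each line.

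A \emph{Pearson factor} is an element $\ell\in\cO$ of the following kind. For $q\ne-1$ it is a nonzero polynomial of degree at most one, taken up to a constant factor. For $q=-1$ it is a pair of nonzero polynomials on $C_0$ and $C_1$ whose degrees add up to two, each taken up to a constant factor.

For $q\neq\pm1$ we use coordinates $y,z$ defined by $u=\eta+y+qz$ and $v=\eta+qy+z$. Then $\sigma$ exchanges $y$ and $z$, and $C$ has an equation $yz=\text{const}$. For $q\ne-1$ we write a Pearson factor as follows, and attach to it numbers $\kappa_k$, $k\in\mathbb Z$:
\begin{gather}\label{kappa}
\begin{aligned}
&\ell=\tau-\mu^*y-h^*z, && \kappa_k=\mu^*q^k-h^* && (q\ne\pm1),\\
&\ell=\tau+\mu^*(u-v)+h^*(u+v),\quad && \kappa_k=\mu^*-kh^* && (q=1).
\end{aligned}
\end{gather}
The next statement contains all that we need about the scheme. It is a reformulation of~\cite{T05}, and is verified in Appendix~\ref{sec:app}.

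\begin{Proposition}\label{dict}
Every family in the scheme has a Pearson factor $\ell$ such that, at each edge $(\lambda_{x-1},\lambda_x)$,
\begin{gather}\label{pearson}
\ell\ne0,\qquad \ell^\sigma\ne0,\qquad \rho_x/\rho_{x-1}=\ell/\ell^\sigma .
\end{gather}
If $q=-1$, the degree of $\ell$ on $C_j$ is the number of the two end edges that lie on $C_j$. If $q\ne-1$, a Pearson factor belongs to a family of the scheme on given distinct nodes \eqref{nodes} if and only if $\ell\ell^\sigma\neq0$ at all edges and $\kappa_k\ne0$ for $|k|<N$.
\end{Proposition}

We now define the elementary steps. For $(\nu,\nu')\in C$ let $\nu''$ be given by $F(\nu,t)=(t-\nu')(t-\nu'')$. If $q\ne-1$, put $\omega_{\nu,\nu'}=u+v-\nu-\nu'$. If $q=-1$, let $\omega_{\nu,\nu'}$ be $(u-\nu)(v-\nu)$ on the line through $(\nu,\nu')$ and $1$ on the other line. In both cases $\omega_{\nu,\nu'}$ is symmetric, and
\begin{gather}\label{omega}
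\omega_{\nu,\nu'}\,\omega_{\nu,\nu''}=c\,(u-\nu)(v-\nu)\quad\text{in }\cO,\qquad c\neq0 .
\end{gather}
For $q=-1$ this is clear. For $q\ne-1$, note that $F+\chi(u-\nu)(v-\nu)$ is a monic quadratic in $u+v$, whose roots are found by setting $u=\nu$. By \eqref{omega}, $\omega_{\nu,\nu'}$ is not a zero divisor.

\begin{Proposition}\label{step}
Let the Pearson factor $\ell$ vanish at $(\nu,\nu')\in C$. There is a unique Pearson factor $\ell'$ with $(v-\nu)\ell=\omega_{\nu,\nu'}\ell'$. It vanishes at $(\nu'',\nu)$ and satisfies $c(u-\nu)\ell'=\omega_{\nu,\nu''}\ell$. Every Pearson factor vanishing at $(\nu'',\nu)$ arises in this way. If $q\neq-1$, the numbers \eqref{kappa} of $\ell'$ are $\kappa_{k+1}$, up to a common nonzero factor.
\end{Proposition}

\begin{proof}
If $q=-1$, divide $\ell$ by $u-\nu$ on the line through $(\nu,\nu')$, and multiply it by $v-\nu$ on the other line. If $q\ne-1$, restrict to the line $u+v=\nu+\nu'$. There $F=\chi(u-\nu)(u-\nu')$, and $(v-\nu)\ell$ is a constant multiple of $(u-\nu)(u-\nu')$. So there is an identity of polynomials
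\begin{gather}\label{division}
(v-\nu)\ell+c_1F=(u+v-\nu-\nu')\,\ell',\qquad \deg\ell'\le1 .
\end{gather}
Setting $v=\nu$ gives $\ell'(u,\nu)=c_1(u-\nu'')$. In both cases, therefore, $\ell'$ exists and vanishes at $(\nu'',\nu)$. Uniqueness and the second identity follow from \eqref{omega}. For the converse, apply the construction to $(\ell')^\sigma$ at the point $(\nu,\nu'')$, and then apply $\sigma$.

Finally, compare the quadratic terms of \eqref{division} modulo $yz$ if $q\ne\pm1$, and modulo $(u-v)^2$ if $q=1$. The pair $(\mu^*,h^*)$ becomes $(q\mu^*,h^*)/(1+q)$ and $(\mu^*-h^*,h^*)/2$, respectively.
\end{proof}

We call the passage from $\ell$ to $\ell'$ a \emph{forward step at $\nu$}, and the passage from $\ell'$ to $\ell$ a \emph{backward step at $\nu$}. If $\nu$ is not a node, then by \eqref{pearson} a forward step multiplies $\rho$ by $\lambda-\nu$, and a backward step divides by it. These are a Christoffel and a Geronimus transform. When both factors belong to families, Proposition~\ref{weights} shows that the step is a double. Removing or adding an end node, with $\rho$ unchanged on the other nodes, is a double for the same reason.

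\section{Contiguity relations of any length: classification}\label{sec:class}

Let $p$ and $\hat p$ be in the scheme, with Pearson factors $\ell$ and $\hat\ell$, and suppose that they satisfy \eqref{rel}. From now on $\hat x=x+\xi$ with $\xi\in\mathbb Z$, and $I$ consists of all $x$ with $0\le x\le N$ and $0\le x+\xi\le\hat N$. The two families occupy $L=N+\hat N-K+1$ points together. We assume
\begin{gather}\label{bound}
K\ge3,\qquad r+s\le N+\hat N-K-2 .
\end{gather}
We also assume that $d$ has no zero on $I$, or that $\hat\lambda$ is an affine function of $\lambda$ on~$I$. The outcome of the analysis is stated in Theorem~\ref{main} at the end of this section.

By Proposition~\ref{affine} we may change the variable of $\hat p$ so that $\hat\lambda_{\hat x}=\lambda_x$ on $I$. The families then share four consecutive nodes, so they have the same conic $C$, and we can use the same $q$ for both. Proposition~\ref{weights} gives nonzero polynomials $P_0$, $Q_0$ satisfying \eqref{rho}, with $\deg P_0+\deg Q_0\le K-2$.

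\medskip\noindent\emph{From the edges to the conic.}
For nonzero polynomials $P$, $Q$ put
\begin{gather*}
G(P,Q)=P(v)\,Q(u)\,\ell\,\hat\ell^\sigma\in\cO .
\end{gather*}
By \eqref{pearson}, $G=G^\sigma$ holds at an edge of $I$ exactly when the vectors $(P\rho,Q\hat\rho)$ at its two ends are linearly dependent. If $P$ and $Q$ are coprime, none of these vectors is zero. Consequently,
\begin{gather}\label{prop}
\left.\begin{array}{l}P,\ Q\text{ coprime, of degree at most }K,\\ G(P,Q)\text{ symmetric}\end{array}\right\}
\ \Longrightarrow\ P\rho=c\,Q\hat\rho\ \text{ on }I,\quad c\ne0 .
\end{gather}
The next result goes in the opposite direction. It is where the exact bound \eqref{bound} matters.

\begin{Proposition}\label{count}
The element $G=G(P_0,Q_0)$ is symmetric. If $q=-1$, then moreover $\deg P_0+\deg Q_0+N+\hat N$ is even.
\end{Proposition}

\begin{proof}
By \eqref{rho}, $G-G^\sigma$ vanishes at the $K$ edges of $I$.

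Let $q\ne-1$. The polynomial $G-G^\sigma$ is antisymmetric of degree at most $K$. On $C$ the product $uv$ is a quadratic in $u+v$, so $G-G^\sigma=(u-v)W(u+v)$ in $\cO$, with $\deg W\le K-1$. Since $u+v$ determines the set $\{u,v\}$ on $C$, the $K$ edges give $K$ distinct zeros of $W$. Hence $W=0$.

Let $q=-1$. Let $e_j$ and $\hat e_j$ be the degrees of $\ell$ and $\hat\ell$ on $C_j$. Suppose that $k_j$ edges of $I$ lie on $C_j$, and that $\epsilon_j$ of its two end edges do. Then $2k_j=K-1+\epsilon_j$. The first edge of $I$ is the first edge of one of the families, and similarly for the last. By Proposition~\ref{dict}, the numbers $E_j=e_j+\hat e_j-\epsilon_j$ are thus nonnegative, with $E_0+E_1=2$. On $C_j$ the exact degree of $G$ is
\begin{gather*}
n_j=\deg P_0+\deg Q_0+e_j+\hat e_j\le 2k_j-1+E_j .
\end{gather*}
On the same line, $G-G^\sigma$ has $2k_j+1$ distinct zeros: the edges, their reverses, and the point $u=v$. For some $j$ we have $E_j\le1$. On that line $G=G^\sigma$, so $n_j$ is even. As $n_0+n_1$ is even, both $n_j$ are even. Hence $n_j\le2k_j$ on both lines, and $G=G^\sigma$. The parity statement follows from $e_j\equiv N+1$ and $\hat e_j\equiv\hat N+1 \pmod 2$.
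\end{proof}

Write $P_0=HP$ and $Q_0=HQ$ with $P$, $Q$ coprime. Cancelling $H(u)H(v)$ shows that $G(P,Q)$ is symmetric. By \eqref{prop}, and by \eqref{rho} at a node where $H\ne0$, we get $P\rho=Q\hat\rho$ on $I$. In particular $P$ and $Q$ vanish at no node of $I$.

\medskip\noindent\emph{Finding one step.}
The following holds for any two Pearson factors on $C$.

\begin{Proposition}\label{zero}
Let $P$, $Q$ be coprime, with $0<\deg P\le K$, and let $P(v)Q(u)\ell\hat\ell^\sigma$ be symmetric. Then $\ell\hat\ell^\sigma$ vanishes at a point $(\nu,\nu')\in C$ with $P(\nu)=0$.
\end{Proposition}

\begin{proof}
Suppose not. Then $P(u)$ and $Q(u)\ell\hat\ell^\sigma$ have no common zero on $C$. By the Nullstellensatz, the second is invertible modulo the first in $\cO$. The identity
\begin{gather}\label{sym}
P(v)\,Q(u)\,\ell\,\hat\ell^\sigma=P(u)\,Q(v)\,\ell^\sigma\hat\ell
\end{gather}
then gives $P(v)=UP(u)$ for some $U\in\cO$. Express both sides in the basis $1,v$ over $\C[u]$. Reduction modulo $F$ does not raise the total degree, so $U$ is a constant. Applying $\sigma$ gives $U^2=1$.

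If $U=1$, then $P$ has the same value at the $K+1$ nodes of $I$, contrary to $0<\deg P\le K$.

Let $U=-1$, and suppose that $C$ contains a point $(\nu,\nu)$. Then $P(\nu)=0$. Cancel $P(u)$ in \eqref{sym} and evaluate at this point. This yields $2Q(\nu)\ell(\nu,\nu)\hat\ell(\nu,\nu)=0$, contrary to our supposition. If $C$ contains no such point, then $F(t,t)$ is constant, so $F=(u-v)^2-f_0$. In that case $P(t+\sqrt{f_0})=-P(t)$ identically, which is impossible.
\end{proof}

\noindent\emph{Building the chain.}
Call $\tilde\ell$ a \emph{stage} if it is reached from $\ell$ by forward steps at the zeros of a divisor $\tilde P$ of $P$ and backward steps at the zeros of a divisor $\tilde Q$ of $Q$. Zeros are counted with multiplicity. By Proposition~\ref{step},
\begin{gather}\label{stage}
\omega\,\tilde\ell=\tilde P(v)\,\tilde Q(u)\,\ell,
\end{gather}
where $\omega$ is symmetric and not a zero divisor. Hence $(P/\tilde P)(v)\,(Q/\tilde Q)(u)\,\tilde\ell\,\hat\ell^\sigma$ is symmetric.

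No stage is itself symmetric. Otherwise the right side of \eqref{stage} would be symmetric. The argument for \eqref{prop}, applied on all nodes of $p$ with $\hat\ell$ and $\hat\rho$ replaced by $1$, would give $\tilde P\rho=c\tilde Q$ there. Then
\begin{gather*}
\sum_{x=0}^N w_x\tilde P(\lambda_x)\lambda_x^k=c\sum_{x=0}^N\frac{\tilde Q(\lambda_x)\lambda_x^k}{\Pi'(\lambda_x)}=0\qquad\text{for } k<N-\deg\tilde Q .
\end{gather*}
This range includes all $k\le\deg\tilde P$. But in a finite family no nonzero polynomial of degree $n\le N$ is orthogonal to all polynomials of degree at most $n$.

Next, every stage $\tilde\ell$ can be joined to $\hat\ell$ by steps at the remaining zeros of $P$ and $Q$. If a zero of $P$ remains, Proposition~\ref{zero} provides one, say $\nu$, at which there is a forward step from $\tilde\ell$ or a backward step from $\hat\ell$. Take that step. It removes the factor $t-\nu$ from $P$ and preserves the symmetry just noted. A zero of $Q$ is handled in the same way, with the two families exchanged. In the end we have a stage $\ell_1$, and a factor $\ell_2$ reached from $\hat\ell$, such that $\ell_1\ell_2^\sigma$ is symmetric.

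Write $\ell_i=S_i+b_i(u-v)$, with $S_i$ symmetric and $b_i$ constant (on each line, if $q=-1$). Symmetry of $\ell_1\ell_2^\sigma$ means $b_1S_2=b_2S_1$. Wherever $b_1\neq0$, it follows that $\ell_2$ is proportional to $\ell_1$. Since $\ell_1$ is not symmetric, this settles the case $q\ne-1$. For $q=-1$ it settles one line, on which both factors then have the same positive degree. On the other line they have the same degree, $0$ or $1$. If it is $0$, both are constant, and if it is $1$, then $b_1\ne0$. Thus $\ell_1=\ell_2$ as Pearson factors. Reversing the steps taken from $\hat\ell$ completes the chain.

Finally, we may prescribe the order in which forward and backward steps occur. Consider a chain from a stage $\tilde\ell$ to $\hat\ell$, and let its first forward step start from $\ell_3$, at the point $(\nu,\nu')$. Then $\omega\ell_3=Q_3(u)\tilde\ell$ with $Q_3$ dividing $Q$. As $P(\nu)=0$, we have $Q_3(\nu)\neq0$, so $\tilde\ell(\nu,\nu')=0$. Hence a forward step at $\nu$ can be taken from $\tilde\ell$ at once, and the new stage can again be joined to $\hat\ell$. The same argument applies to backward steps.

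\medskip\noindent\emph{Staying inside the scheme.}
Suppose that $q=1$ or that $q$ is not a root of unity. By Proposition~\ref{dict}, removing the end nodes outside $I$ one at a time leads from $p$, and from $\hat p$, through families of the scheme. It remains to arrange that every stage defines a family on the nodes of~$I$.

By \eqref{stage}, no stage vanishes at an edge of $I$ or at its reverse. The numbers $\kappa_k$ of $\ell$ vanish for at most one integer $k=k_0$. If there is no such integer, the same is true for every stage, and we are done. Otherwise $|k_0|\ge K$. A forward step lowers $k_0$ by one, and a backward step raises it by one. The final value also has modulus at least $K$. It has the same sign as $k_0$, because there are fewer than $K$ steps. Take all backward steps first if $k_0>0$, and all forward steps first if $k_0<0$. Then the modulus never falls below $K$, and Proposition~\ref{dict} applies at every stage.

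We have proved the direct part of the following theorem.

\begin{Theorem}\label{main}
Let $p$ and $\hat p$ be any two families in the finite Askey scheme that satisfy a contiguity relation of type $(r,s)$ with $\hat x=x+\xi$. Assume that their common index set $I$ has $K+1\ge4$ elements, and that
\begin{gather*}
r+s\le N+\hat N-K-2 .
\end{gather*}
Assume also that $d$ has no zero on $I$, or that $\hat\lambda$ is an affine function of $\lambda$ on $I$. Then, after an affine change of variable, the families have the same nodes on $I$, the same conic and the same $q$. There are a polynomial $H$ and coprime polynomials $P$, $Q$ with
\begin{gather*}
d=H\Pi_0P,\qquad P\rho=Q\hat\rho\ \text{ on } I,\qquad \deg HP\le s-(N-K),\qquad \deg HQ\le r-(\hat N-K).
\end{gather*}
With $m=N+\hat N-2K+\deg P+\deg Q\le r+s$, the following hold.
\begin{enumerate}
\item[\rm(a)] The Pearson factor $\hat\ell$ is obtained from $\ell$ by forward steps at the zeros of $P$ and backward steps at the zeros of $Q$. The order of the two kinds of step can be prescribed.
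\item[\rm(b)] If $q=1$ or $q$ is not a root of unity, the relation is $H(\lambda_x)$ times a composite of $m$ doubles between families of the scheme.
\item[\rm(c)] If $q=-1$, then $m$ is even.
\end{enumerate}
Conversely, let two families of the scheme have the same nodes on $I$, with $K\ge3$. If $\hat\ell$ is obtained from $\ell$ by $s'\le K$ forward and $r'\le K$ backward steps, then they satisfy a relation of type $(r'+\hat N-K,\;s'+N-K)$.
\end{Theorem}

For the converse, the steps give $\omega\hat\ell=P(v)Q(u)\ell$ with $\omega$ symmetric, $\deg P=s'$ and $\deg Q=r'$. So $G(P,Q)=\omega\hat\ell\hat\ell^\sigma$ is symmetric. Cancel the common factor of $P$ and $Q$, and apply \eqref{prop} and Proposition~\ref{weights}.

The factor $H$ is harmless. Any relation can be multiplied by a polynomial in $\lambda_x$ and expanded again with the three-term recurrence.

\section{First application: doubles and parameter shifts}\label{sec:appl}

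Consider a relation of type $(0,1)$ with $\hat x=x+\xi$ between two different families of the scheme. By \eqref{PnQn}, $K=\hat N$ and $\hat d$ is a nonzero constant. So all hypotheses of Theorem~\ref{main} hold, and $m=1$. Part (c) excludes the Bannai--Ito polynomials, in agreement with~\cite{CMVZ}. For all other families, $\hat p$ arises from $p$ by removing an end node, or by a forward step at a point of $C\cap\{\ell=0\}$. Counting these points gives the number of doubles that start from a family with generic parameters:
\begin{center}
\begin{tabular}{lc}
\hline
Racah, Hahn, $q$-Racah, $q$-Hahn & 4\\
dual Hahn, dual $q$-Hahn, $q$-Krawtchouk, affine and quantum $q$-Krawtchouk & 3\\
Krawtchouk, dual $q$-Krawtchouk & 2\\
\hline
\end{tabular}
\end{center}
This contains the classification of~\cite{OV}. It also shows that no further double appears for special parameter values, for large shifts $\xi$, or between families of different types.

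For relations of any length, we write the Racah and the $q$-Racah families in the form
\begin{gather*}
\lambda_x=(a_1+x)^2,\qquad a_1+a_2=-N,\qquad \rho_x=\frac{(a_1+a_3)_x(a_1+a_4)_x}{(a_1-a_3+1)_x(a_1-a_4+1)_x},\\
\lambda_x=a_1q^x+a_1^{-1}q^{-x},\qquad a_1a_2=q^{-N},\qquad \rho_x=\frac{(a_1a_3;q)_x(a_1a_4;q)_x}{(qa_1/a_3;q)_x(qa_1/a_4;q)_x}\Bigl(\frac{q}{a_3a_4}\Bigr)^{x}.
\end{gather*}
In the usual notation for Racah polynomials, $2a_1=\gamma+\delta+1$, and the sums $a_1+a_i$ for $i=2,3,4$ are $\alpha+1$, $\beta+\delta+1$ and $\gamma+1$ in some order. For the dual Hahn polynomials $a_4$ is absent, and $2a_3=\gamma-\delta+1$.

\begin{Theorem}\label{racah}
Take two Racah families, two dual Hahn families, or two $q$-Racah families with the same $q$. Match them so that $\hat a_1+\hat x=a_1+x$ (for $q$-Racah, $\hat a_1q^{\hat x}=a_1q^x$), and assume \eqref{bound}. Put $k_1=-\xi$ and $k_2=N-\hat N+\xi$. The families satisfy a relation of type $(r,s)$ if and only if, possibly after exchanging $\hat a_3$ and $\hat a_4$, there are integers $k_3$, $k_4$ such that $\hat a_i=a_i+k_i$ (for $q$-Racah, $\hat a_i=q^{k_i}a_i$) for all $i$, and
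\begin{gather*}
\sum_i\max(k_i,0)\le s,\qquad \sum_i\max(-k_i,0)\le r .
\end{gather*}
In the dual Hahn case the index $4$ is omitted.
\end{Theorem}

\begin{proof}
The terms $i=1,2$ contribute $N-K$ to the first sum and $\hat N-K$ to the second. In the Racah case, $C$ is parametrized by $(u,v)=(t^2,(t+1)^2)$, and $\ell=(t+a_3)(t+a_4)$. In the dual Hahn case $\ell=t+a_3$, after a translation of the variable. In the $q$-Racah case, $(u,v)=(t+t^{-1},qt+(qt)^{-1})$ and $\ell=t^{-1}(1-a_3t)(1-a_4t)$. By Proposition~\ref{step}, a forward step replaces one of $a_3,a_4$ by $a_i+1$, or by $qa_i$ in the $q$-Racah case. Now apply Theorem~\ref{main}(a) and the converse.
\end{proof}

For dual Hahn polynomials, the three unit vectors $(k_1,k_2,k_3)$ give the doubles I, II and III of Section~\ref{sec:example}.

\section{Further results: optimality and other matchings}\label{sec:sharp}

\begin{Proposition}\label{sharp}
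For all $N$, $\hat N$ and $\xi$ with $K\ge3$, there are a Hahn family and a Krawtchouk family, both with positive weights, that satisfy a relation of length $N+\hat N-K-1$ with $d$ nowhere zero on $I$. Their Pearson factors are not joined by any chain of steps.
\end{Proposition}

\begin{proof}
Take a Hahn family with $\alpha,\beta>-1$, and a Krawtchouk family with parameter $\theta\in(0,1)$. Renumber $I$ as $0,\dots,K$. Up to constants, the reduced weights on $I$ are
\begin{gather*}
\rho_x=(-1)^x\,\Gamma(\alpha'+1+x)\,\Gamma(\beta'+1+K-x),\qquad \hat\rho_x=(-1)^x\theta^x(1-\theta)^{K-x},
\end{gather*}
where $\alpha'\ge\alpha$ and $\beta'\ge\beta$. The quotient $\hat\rho/\rho$ agrees on $I$ with a polynomial of degree less than $K$ exactly when
\begin{gather*}
\sum_{x=0}^K(-1)^x\binom Kx\frac{\theta^x(1-\theta)^{K-x}}{\Gamma(\alpha'+1+x)\,\Gamma(\beta'+1+K-x)}=0 .
\end{gather*}
By \cite[(4.3.2)]{Szego}, this sum is a nonzero multiple of the Jacobi polynomial $P_K^{(\alpha',\beta')}(1-2\theta)$, which has $K$ zeros with $0<\theta<1$. For such a $\theta$, Proposition~\ref{weights} gives a relation of type $(\hat N-K,N-1)$. In \eqref{kappa} we have $h^*\neq0$ for Hahn and $h^*=0$ for Krawtchouk polynomials. Steps preserve this distinction.
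\end{proof}

So the bound in Theorem~\ref{main} cannot be raised in any configuration. The restriction on $q$ in part (b) cannot be dropped either, even if $q\ne-1$. Let $N=\hat N=K\ge4$ and $q=e^{i\pi/N}$. Take a $q$-Racah family with $a_3a_4=-q$ and with generic $a_1$, $a_3$. Its numbers $\kappa_k$ are proportional to $q^k+1$, so they vanish at $k=\pm N$. Replacing $(a_3,a_4)$ by $(qa_3,a_4/q)$ gives a second family and a relation of type $(1,1)$. Any single step, however, produces a zero of $\kappa_k$ with $|k|=N-1$, and so leaves the scheme.

In~\cite{CMVZ} and in Theorem~\ref{main}, the matching $x\mapsto\hat x$ is a shift. For real monotone nodes this can be deduced from the relation.

\begin{Proposition}\label{match}
Let $p$ and $\hat p$ be in the scheme, each with real and strictly monotone nodes. Suppose that \eqref{rel} holds for an arbitrary injective matching, defined on the set where $d\ne0$, and that $N+\hat N\ge7(r+s)+6$. Then, after reversing the nodes of $\hat p$ if necessary, the matching is a shift and all conclusions of Theorem~\ref{main} hold.
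\end{Proposition}

\begin{proof}
We have $r+s\le\max(N,\hat N)-2$, so Proposition~\ref{affine} applies. The affine map is real. Hence we may assume that matched nodes are equal and that both sequences increase.

Since $r',s'\ge0$, the number $g=N+\hat N-2K$ of unmatched nodes is at most $r+s$. Split the matched pairs into maximal runs along which $x$ and $\hat x$ both increase by one. Each break skips an unmatched node, so there are at most $g+1$ runs. The hypothesis gives $K+1>3(g+1)$. So some run has four members, and on it $\hat x=x+\xi$, say.

The two sequences of nodes then satisfy the same recurrence of order three. Thus $\hat\lambda_{x+\xi}=\lambda_x$ wherever both sides are defined. Together they form one strictly increasing sequence, so $\hat x=x+\xi$ for every matched pair. Now apply Theorem~\ref{main}, using the second alternative in its hypothesis.
\end{proof}

A lower bound on $N+\hat N$ that is linear in $r+s$ is needed here. For $M\ge3$ and $\zeta>0$, take Krawtchouk families with $N=3M$, $\rho_x=(-\zeta)^x$ and with $\hat N=M$, $\hat\rho_{\hat x}=(-\zeta^3)^{\hat x}$, $\hat\lambda_{\hat x}=3\hat x$. By Proposition~\ref{weights}, they satisfy a relation of type $(0,2M)$ with $\hat x=x/3$. This relation even obeys \eqref{bound}.

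\section{Conclusion}

A family in the finite Askey scheme is described by a segment of a lattice on a conic, together with a Pearson factor. We have shown that a contiguity relation with at most $L-2$ terms can only move the ends of the segment and the zeros of the factor along the conic, one step at a time. With one more term, unrelated families can satisfy a relation. For $q=1$, and for $q$ not a root of unity, the doubles thus generate all relations in the optimal range.

Two questions are not settled here. We have treated matchings other than shifts and reflections only for real monotone nodes, and we do not know the best constant in Proposition~\ref{match}. We have also not considered the infinite families, such as the Wilson and Askey--Wilson polynomials.

\appendix
\section{Appendix: parameter arrays}\label{sec:app}

We verify Proposition~\ref{dict}. By \cite[Theorem~1.9]{T01} and \cite[Sections~5 and~6]{T05}, the families of the scheme are given by \emph{parameter arrays}. Such an array consists of distinct $\lambda_0,\dots,\lambda_N$, distinct $\lambda_0^*,\dots,\lambda_N^*$, and nonzero $\varphi_x$, $\phi_x$ for $1\le x\le N$, subject to two conditions.

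The first is that $(\lambda_{x-2}-\lambda_{x+1})/(\lambda_{x-1}-\lambda_x)$ and its starred analogue are equal and independent of~$x$. This means that both sequences have the form \eqref{nodes} with the same $q$. We write $\eta^*,\mu^*,h^*$ for the constants of the second sequence. The second condition is
\begin{gather}\label{PA}
\begin{aligned}
\varphi_x&=\phi_1\vartheta_x+(\lambda^*_x-\lambda^*_0)(\lambda_{x-1}-\lambda_N),\\
\phi_{N+1-x}&=\varphi_1\vartheta_x+(\lambda^*_{N+1-x}-\lambda^*_0)(\lambda_x-\lambda_0),
\end{aligned}
\qquad\quad \vartheta_x=\sum_{j=0}^{x-1}\frac{\lambda_j-\lambda_{N-j}}{\lambda_0-\lambda_N}.
\end{gather}
By \cite[Definition~6.1 and (49)]{T05}, the weight of the family is, up to a constant,
\begin{gather}\label{wt}
w_x=\frac{\varphi_1\varphi_2\cdots\varphi_x}{\phi_N\phi_{N-1}\cdots\phi_{N+1-x}}\cdot\frac1{\Pi'(\lambda_x)},\qquad\text{so that}\qquad \frac{\rho_x}{\rho_{x-1}}=\frac{\varphi_x}{\phi_{N+1-x}} .
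\end{gather}

Once the two sequences are fixed, the solutions of \eqref{PA} depend on one free constant. Substituting \eqref{nodes} shows that they are
\begin{gather*}
\varphi_x=g_x\,\ell(\lambda_{x-1},\lambda_x),\qquad \phi_{N+1-x}=g_x\,\ell(\lambda_x,\lambda_{x-1}),
\end{gather*}
with the following data (compare the closed forms in~\cite{NT}):
\begin{gather*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
\hline
 &\vartheta_x&g_x&\ell\\
\hline
q\ne\pm1& g_x/g_1&(q^x-1)(q^{N+1-x}-1)&\tau-\mu^*y-h^*z\\
q=1& g_x/g_1& x(N+1-x)/2&\tau+\mu^*(u-v)+h^*(u+v)\\
q=-1,\ N\text{ even},\ x\text{ even}& x/N& h^*x/2&\tau_0+u-v\\
q=-1,\ N\text{ even},\ x\text{ odd}&(N+1-x)/N& h^*(N+1-x)/2&\tau_1+u-v\\
q=-1,\ N\text{ odd},\ x\text{ even}&0& hh^*x(N+1-x)&1\\
q=-1,\ N\text{ odd},\ x\text{ odd}&1&1&\tau-\mu^*(u-v)-\frac{h^*}{4h}(u-v)^2\\
\hline
\end{array}
\end{gather*}
Here $\tau$ is the free constant. In the third and fourth rows, $\tau_0$ and $\tau_1$ are determined by $\varphi_1$. In the first row, the edge $(\lambda_{x-1},\lambda_x)$ has $y=\mu q^{x-1}$ and $z=hq^{N-x}$.

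Distinctness of the nodes gives $q^k\ne1$ for $1\le k\le N$ when $q\neq\pm1$. Distinctness of both sequences gives $hh^*\ne0$ when $q=-1$. Hence $g_x\ne0$ in all cases, and \eqref{wt} yields \eqref{pearson}. The degrees for $q=-1$ can be read from the table.

For $q\neq-1$, every polynomial of degree at most one has the form \eqref{kappa}. The numbers $\varphi_x$ and $\phi_x$ are all nonzero exactly when $\ell\ell^\sigma\ne0$ at all edges. Finally,
\begin{gather*}
\lambda_n^*-\lambda_k^*=\begin{cases}(q^n-q^k)\,q^{N-n-k}\,\kappa_{n+k-N},& q\ne\pm1,\\ (n-k)\,\kappa_{n+k-N},& q=1,\end{cases}
\end{gather*}
so the $\lambda_n^*$ are distinct exactly when $\kappa_k\neq0$ for $|k|<N$. This proves Proposition~\ref{dict}.

\end{document}
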